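\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Uniqueness and Nonuniqueness Results for Isaacs Equations with Sign-Changing Quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first-order Isaacs equations in which both controls are unbounded and neither player dominates. The model is $w_t+h(x,t)|Dw|^2=0$, where $h$ changes sign. We prove that bounded continuous viscosity solutions are unique for all $h$ in a Denjoy--Carleman class if and only if the class is quasi-analytic. Thus uniqueness holds in every dimension for analytic $h$, whatever its zero set, while some $h\in C_c^\infty$ admits a continuum of bounded uniformly continuous solutions with the same smooth datum. We deduce nonuniqueness for smooth, nondegenerate, indefinite quadratic Hamiltonians, even autonomous ones. For $h=h(x)$, we also find the exact condition for comparison between semicontinuous sub- and supersolutions. These results answer a question of Da Lio and Ley.
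\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{sigma}
\frac{\partial w}{\partial t}+\langle \Sigma(x,t)Dw,Dw\rangle=0\quad\mbox{in }\R^N\times(0,T),\qquad w(x,0)=\psi(x),
\end{equation}
where $\Sigma$ is a bounded continuous symmetric matrix with no sign. It is the Isaacs equation of the simplest differential game with two unbounded controls and quadratic costs. Indeed, if $\Sigma=a_2a_2^T-a_1a_1^T$, then
$$
\langle\Sigma p,p\rangle=\inf_{\alpha\in\R^N}\Big\{\langle a_1\alpha,p\rangle+\frac{|\alpha|^2}{4}\Big\}+\sup_{\beta\in\R^N}\Big\{\langle a_2\beta,p\rangle-\frac{|\beta|^2}{4}\Big\},
$$
and every bounded smooth $\Sigma$ has this form with bounded smooth $a_1,a_2$. Such games are basic in nonlinear $H_\infty$ control \cite{mce}. The model case is the quadratic eikonal equation
\begin{equation}\label{eik}
\frac{\partial w}{\partial t}+h(x,t)|Dw|^2=0\quad\mbox{in }\R^N\times(0,T),\qquad w(x,0)=\psi(x).
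\end{equation}
One player has the advantage where $h>0$, and the other where $h<0$.

The classical comparison theorem \cite{cil} requires $|H(x,t,p)-H(y,t,p)|\le m(|x-y|(1+|p|))$ for a modulus $m$. This fails here, however smooth the coefficients are. Da Lio and Ley \cite{dl} obtained comparison for solutions of quadratic growth when one of the control sets is bounded, and when $\Sigma$ is definite. They also treated (\ref{eik}) when $h=h(x)$ is $W^{2,\infty}$ near its zero set and $Dh$ vanishes there. They asked \cite[Remark 4.1(iii)]{dl} whether this assumption can be weakened, and what happens when $\Sigma$ is not definite. Koike and Ley \cite{kl} studied stationary equations under a similar degeneracy condition on the zero set. Qiu and Yong \cite{qy} proved uniqueness for nonconvex superlinear Hamiltonians among solutions which satisfy a local Lipschitz estimate.

We show that the answer for (\ref{eik}) is governed by quasi-analyticity. Let $M=(M_k)_{k\ge0}$ be a positive sequence with $M_0=1$ and $M_k^2\le M_{k-1}M_{k+1}$. The Denjoy--Carleman class $C\{M\}$ consists of the functions $h\in C^\infty(\R^N\times[0,1])$ such that, for some $C$,
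$$
|\partial^\gamma h|\le C^{|\gamma|+1}M_{|\gamma|}\quad\mbox{for every multi-index }\gamma .
$$
The choice $M_k=k!$ gives analytic functions, and $M_k=(k!)^s$ with $s>1$ gives the Gevrey classes.

\begin{Theorem}\label{main}
Let $N\ge1$ and $T=1$. The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $h\in C\{M\}$ and every $\psi$, problem (\ref{eik}) has at most one bounded continuous viscosity solution.
\item[(ii)] $\sum_k M_{k-1}/M_k=\infty$, that is, $C\{M\}$ is quasi-analytic.
\end{itemize}
\end{Theorem}

Both implications hold in stronger forms. The positive one (Theorem \ref{comp}) is a comparison principle which allows a drift, a running cost and unbounded solutions, and in which only one of the two functions has to be continuous. In the negative one (Theorem \ref{nonu}), $N=1$, $h$ has compact support, the datum may be smooth, and there is a continuum of solutions. Each of them is a limit of Lipschitz solutions for coefficients converging to $h$ in $C^\infty$. Hence no rule of selection can be stable under smooth perturbations of $h$.

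Let us recall the closest examples of nonuniqueness. Crandall and Lions \cite{cl} gave one for a transport equation with a continuous, non-Lipschitz coefficient. Tran and Yu \cite{ty} recently built a smooth Hamiltonian and a continuous function $u$ which solves $H=c$ for every $c\in[1,2]$, so that all the functions $u-ct$ solve the same evolution equation. There the datum $u$ is nowhere differentiable, and $H$ is designed to separate its sub- and superdifferentials. Ghoshal, Sylla and Venkatesh \cite{gsv} showed that bounded entropy solutions of $v_t+(xv^2)_x=0$ can blow up and then be continued in infinitely many ways. This is the differentiated form of (\ref{eik}) with $h=x$, and the same blow-up underlies our construction. By Theorem \ref{comp}, a single transversal zero of $h$ cannot destroy uniqueness among continuous viscosity solutions, and we have to use it at infinitely many scales. Finally, the contrast between analytic and smooth coefficients is reminiscent of linear hyperbolic equations \cite{cjs,cm}, although the arguments are different.

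The paper is organized as follows.

Section \ref{sec-comp} contains the comparison principle. In \cite{dl}, following Ishii \cite{ishii}, one of the two functions is multiplied by a constant close to $1$. The constant must lie on opposite sides of $1$ in the convex and in the concave case. We use instead the variable multiplier $1-\mu h(x,t)$, which handles both cases at once and makes comparison a local question. We then show that the set of points where local comparison fails is tangent to the time direction at each of its points. This forces $h$ and $Dh$ to vanish there to infinite order in time.

Section \ref{sec-nonu} contains the counterexample and the proof of Theorem \ref{main}.

Section \ref{sec-rel} treats two related problems. We show that uniqueness for (\ref{sigma}) survives small smooth perturbations of a constant matrix only when this matrix is definite. For $h=h(x)$, we show that semicontinuous sub- and supersolutions can be compared if and only if the metric $|dx|^2/|h|$ is complete on $\{h\neq0\}$.

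We do not treat second-order terms, and uniqueness of continuous solutions of (\ref{sigma}) for a general analytic matrix $\Sigma$ remains open.

\section{Comparison result for sign-changing Hamiltonians}\label{sec-comp}

We write $z=(x,t)$ and $\jx=(1+|x|^2)^{1/2}$. The gradients in $x$ and in $z$ are denoted by $D$ and $\nabla$. The letter $C$ stands for a constant which may change from line to line. Differential inequalities are meant in the viscosity sense, with upper semicontinuous subsolutions and lower semicontinuous supersolutions.

We consider the equation
\begin{equation}\label{gen}
\HH[w]:=\TT w+h(x,t)\,|Dw|_a^2-f(x,t)=0\quad\mbox{in }\R^N\times(0,T),
\end{equation}
where $\TT w=w_t+\langle b(x,t),Dw\rangle$ and $|p|_a^2=\langle a(x,t)p,p\rangle$. Our assumptions are the following.

\medskip
\noindent\textbf{(A1)} On $\R^N\times[0,T]$, $h$ and $b$ are $C^\infty$, $a$ is $C^1$, symmetric and positive definite, and $f$ is continuous. For some $\bar C>0$,
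$$
|h|+|h_t|+|a|\le\bar C,\qquad |b|\le\bar C\jx,\qquad |f|\le\bar C\jx^2 .
$$
\noindent\textbf{(A2)} For every solution of $\dot\gamma=b(\gamma,t)$, the map $t\in(0,T)\mapsto(h,Dh)(\gamma(t),t)$ vanishes identically near each of its zeros of infinite order.

\begin{Theorem}\label{comp}
Assume \textbf{(A1)} and \textbf{(A2)}. Let $U\in USC(\R^N\times[0,T])$ be a subsolution and $V\in LSC(\R^N\times[0,T])$ a supersolution of (\ref{gen}), with
$$
|U|,|V|\le\hat C\jx^2\qquad\mbox{and}\qquad U(\cdot,0)\le V(\cdot,0).
$$
Suppose that one of the two functions, call it $W$, is continuous and satisfies $|W||Dh|\le\hat C\jx$. Then $U\le V$ in $\R^N\times[0,T)$.
\end{Theorem}

\begin{Remark}\rm
(i) Assumption \textbf{(A2)} holds when $h$ and $b$ are real-analytic. It also holds when $0$ is a regular value of $h$. By Sard's theorem, it therefore holds for $h+c$ for almost every constant $c$.

(ii) The growth condition on $W$ holds if $Dh$ is bounded and $W$ grows linearly, or if $|Dh|\le C/\jx$ and $W$ grows quadratically.

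(iii) The continuity assumption cannot be dropped, as Theorem \ref{auto} shows for $h=\sin x_1$. We do not assert that a continuous solution always exists.
\end{Remark}

{\it Proof of Theorem \ref{comp}.} We use two results whose proofs are given afterwards.

\begin{Lemma}\label{mult}
Let $u$ be continuous with $\HH[u]\le-\eta$ in an open set, where $\eta\ge0$. Let $\mu=\mu(t)>0$ and $\phi$ be $C^1$, and assume that $\lambda:=\mu h$ satisfies $|\lambda|\le1/2$. Then $\tilde u=(1-\lambda)u-\phi$ satisfies
$$
\HH[\tilde u]\le-\frac\eta2-\lambda f-u\,\TT\lambda-\TT\phi+\frac1\mu\,|D\phi+uD\lambda|_a^2 .
$$
\end{Lemma}

We call $z_0\in\R^N\times(0,T)$ a {\it contact point} if there are $\eta>0$ and two bounded functions defined near $z_0$, $u$ continuous and $v$ lower semicontinuous, such that $\HH[u]\le-\eta$, $\HH[v]\ge0$, and $u-v$ has a local maximum at $z_0$.

\begin{Proposition}\label{local}
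Under \textbf{(A1)} and \textbf{(A2)} there is no contact point.
\end{Proposition}

Replacing $(U,V,h,f)$ by $(-V,-U,-h,-f)$ if necessary, we may assume that $W=U$. For a small constant $\mu>0$, set
$$
U_\mu=(1-\mu h)U-\mu\,\bar C\hat C\,e^{\rho t}\jx^2 ,
$$
so that $U_\mu\le U$. By our assumptions, $|hf|+|U\,\TT h|+|UDh|^2\le C\jx^2$. Moreover $\TT(e^{\rho t}\jx^2)\ge(\rho-2\bar C)e^{\rho t}\jx^2$. Hence, by Lemma \ref{mult}, we can fix $\rho$ independent of $\mu$ such that, for every $C^1$ function $\Phi$,
\begin{equation}\label{Umu}
\HH[U_\mu-\Phi]\le-\TT\Phi+\frac{3\bar C}{\mu}|D\Phi|^2\qquad\mbox{for }0<t<\tau:=\min\{1/\rho,T\}.
\end{equation}

Assume that $U_\mu\le V$ at some time $t_1<\tau$, as is the case for $t_1=0$. For $t_2\in(t_1,\tau]$ and $R,\eps>0$, take
$$
\Phi=\frac{\nu\,[(\zeta-R)^+]^2+\eps}{t_2-t},\qquad \zeta=e^{\bar Ct}\jx,\qquad \nu=\frac{\mu e^{-2\bar CT}}{12\bar C}.
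$$
Since $\TT\zeta\ge0$, the right-hand side of (\ref{Umu}) is at most $-\eps/T^2$ for $t<t_2$. Suppose that $t_2-t_1$ is less than a constant depending only on $\nu$ and on the quadratic bound of $U_\mu-V$. Then $U_\mu-\Phi-V$ attains its maximum over $\R^N\times[t_1,t_2)$. By Proposition \ref{local}, it does so at $t=t_1$. Thus $U_\mu\le V+\Phi$. Letting $R\to\infty$ and $\eps\to0$ gives $U_\mu\le V$ for $t_1\le t<t_2$.

Finitely many such steps give $U_\mu\le V$ for $t<\tau$. We let $\mu\to0$ and then repeat the argument from later initial times, with the same $\rho$.~~$\Box$

\medskip
{\it Proof of Lemma \ref{mult}.} The map $u\mapsto(1-\lambda)u-\phi$ is increasing and $C^1$, so the chain rule applies to test functions. If $p$ is the gradient of a test function for $u$, the corresponding gradient for $\tilde u$ is $(1-\lambda)p-q$, where $q=D\phi+uD\lambda$. We obtain
$$
\HH[\tilde u]\le-(1-\lambda)\eta-\lambda f-u\,\TT\lambda-\TT\phi+h\,|(1-\lambda)p-q|_a^2-(1-\lambda)h\,|p|_a^2 .
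$$
Expanding the squares shows that, whatever the sign of $h$, the last two terms add up to
$$
\frac1\mu\Big(|q|_a^2-(1-\lambda)|\lambda p+q|_a^2\Big)\le\frac{|q|_a^2}{\mu}.\qquad\Box
$$

The proof of Proposition \ref{local} needs two elementary facts about equation (\ref{sigma}) with a continuous $\Sigma$.

\begin{Lemma}\label{barrier}
Let $v\ge m$ be a supersolution in a neighborhood of $\overline B(x_0,d)\times[t_0,t_1]$. Let $J>0$ satisfy $J\ge\int_{t_0}^{t_1}k(t)\,dt$, where $k(t)=\max_{\overline B(x_0,d)}|\Sigma(\cdot,t)|$. Then
$$
v(x_0,t_1)\ge\min\Big\{\min_{\overline B(x_0,d)}v(\cdot,t_0),\ m+\frac{d^2}{4J}\Big\}.
$$
\end{Lemma}

{\it Proof.} Let $\beta$ be less than the right-hand side, and let $t_2>t_1$ be close to $t_1$. The function
$$
\phi=\beta-\frac{|x-x_0|^2}{4\big(t_2-t_1+\int_t^{t_2}k\big)}-\frac{\eps}{t_2-t}
$$
is a $C^1$ strict subsolution in $\overline B(x_0,d)\times[t_0,t_2)$. It lies below $v$ on the bottom and on the lateral boundary. As $v-\phi$ has no interior minimum, $v\ge\phi$. Evaluate at $(x_0,t_1)$ and let $\eps\to0$.~~$\Box$

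\begin{Lemma}\label{gap}
Let $K$ be compact and $c,\eta>0$. Near $K$, let $v$ be a bounded supersolution and let $u$ be a bounded subsolution of $u_t+\langle\Sigma Du,Du\rangle+c|Du|^2\le-\eta$. Then $\max_K(u-v)=\max_{\partial K}(u-v)$.
\end{Lemma}

{\it Proof.} Otherwise, for small $\eps$, the function $u(z)-v(z')-|z-z'|^2/\eps$ attains its maximum over $K\times K$ at interior points, and $|z-z'|\to0$ as $\eps\to0$. Subtracting the two viscosity inequalities gives $\langle(\Sigma(z)-\Sigma(z'))p,p\rangle+c|p|^2\le-\eta$ for some $p$. This is false for small $\eps$.~~$\Box$

\medskip
{\it Proof of Proposition \ref{local}.} The argument is local, so the global bounds of \textbf{(A1)} will play no further role. Changing variables along the flow of $b$, we may assume that $b=0$. This preserves the regularity and positivity of $a$, as well as \textbf{(A2)}. We may also assume that $f=0$: given a contact point $z_0$, subtract $(f(z_0)-\eta/3)t$ from $u$ and $v$, and replace $\eta$ by $\eta/3$. The equation is now (\ref{sigma}) with $\Sigma=ha$.

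Let $Z$ be the set of contact points, and let $z_0\in Z$, with corresponding $u,v,\eta$.

{\it Step 1.} Localization of the maximum.\\
Let $K=\overline B(z_0,r)$ be any sufficiently small ball. Apply Lemma \ref{mult} with a small constant $\mu$ and $\phi=\mu^{2/3}|z-z_0|^2$. The error terms are $O(\mu^{1/3})$, while $\phi=\mu^{2/3}r^2$ on $\partial K$ and $\lambda u=O(\mu)$. So, for small $\mu$, the continuous function $\tilde u$ satisfies
\begin{equation}\label{strict}
\HH[\tilde u]\le-\eta/4\ \mbox{ near }K,\qquad \max_K(\tilde u-v)>\max_{\partial K}(\tilde u-v).
\end{equation}

{\it Step 2.} We have $h=0$ and $\nabla h=0$ on $Z$.\\
If $h(z_0)\ne0$, put $\hat u=\tilde u/(1+\delta\,{\rm sgn}\,h(z_0))$. This is a strict subsolution for the matrix $\Sigma+\delta|h|a$.

If $h(z_0)=0$ and $e:=\nabla h(z_0)\neq0$, put $\hat u=\tilde u(\cdot+\delta e)$. This is a strict subsolution for the matrix $\Sigma(\cdot+\delta e)$, and $\partial_e\Sigma(z_0)=|e|^2a(z_0)>0$.

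In both cases, if $r$ was chosen small enough, the new matrix is at least $\Sigma+c\delta\,Id$ near $K$, for some $c>0$ and all small $\delta>0$. Since $\hat u\to\tilde u$ uniformly on $K$ as $\delta\to0$, (\ref{strict}) contradicts Lemma \ref{gap}.

{\it Step 3.} For all small $c,r>0$, the set $Z$ meets the cone
$$
\Gamma_{c,r}=\{|x-x_0|\le c(t_0-t),\ t_0-r\le t<t_0\}.
$$
Suppose not. Translate $z_0$ to the origin and subtract constants, so that $u(0)=v(0)=0$ and $u\le v$ near $0$. We may decrease $r$ freely. Put $u_1=u+\eta t/2$, and apply Lemma \ref{mult} to $u_1$ in the cone, with
$$
\mu=\frac1{|t|},\qquad\phi=\nu\,\frac{|x|^2}{t^2}.
$$
By Step 2, $|h|\le C|z|^2$ and $|\nabla h|\le C|z|$. Hence $|\lambda|\le C|t|$ and $|\nabla\lambda|\le C$ in the cone. Fix $\nu>0$ so small that $2|D\phi|_a^2/\mu\le\phi_t=2\nu|x|^2/|t|^3$. Since $u_1(z)\to0$ as $z\to0$, the function $\tilde u=(1-\lambda)u_1-\phi$ satisfies, for small $r$,
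$$
\HH[\tilde u]\le-\frac\eta4+C|u_1|\le-\frac\eta8,\qquad \tilde u-v\le-\frac{\eta|t|}4-\phi .
$$
So $\tilde u-v\le-c_0$ on the bottom and on the lateral boundary of the cone, where $c_0=\min\{\eta r/4,\nu c^2\}$.

For $\eps>0$, the function $\tilde u-\eps/|t|$ is still a strict subsolution, and $\tilde u-\eps/|t|-v$ attains its maximum over the cone. An interior maximum point would belong to $Z$. Letting $\eps\to0$, we deduce that $v\ge\tilde u+c_0$ in the whole cone. Choose $c'\le c$ with $\nu c'^2\le c_0/4$. Then
$$
v(x,-s)\ge c_0/2\qquad\mbox{for }|x|\le c's\mbox{ and all small }s>0 .
$$
We apply Lemma \ref{barrier} in $\overline B(0,c's)\times[-s,0]$ with $J=Cs^3$. As $(c's)^2/(4J)\to\infty$ when $s\to0$, we get $v(0)\ge c_0/2$. This contradicts $v(0)=0$.

{\it Step 4.} Conclusion.\\
By Step 3, every $z_0\in Z$ is a limit of points $(x_j,t_j)\in Z$ with $t_j<t_0$ and $|x_j-x_0|=o(t_0-t_j)$. Therefore, if a $C^1$ function vanishes on $Z$, so does its time derivative. By Step 2 and induction, $\partial_t^jh=0$ and $\partial_t^jDh=0$ on $Z$ for all $j\geq 0$. By \textbf{(A2)}, $h(x_0,t)$ and $Dh(x_0,t)$ vanish for $t$ near $t_0$. Hence $|\Sigma|\le C|x-x_0|^2$ near $z_0$.

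Apply Lemma \ref{barrier} in $\overline B(x_0,d)\times[t_0-s,t_0]$ with $J=Cd^2s$, both to $v$ and to $-(u+\eta t)$, which is a supersolution for $-\Sigma$. For small $s$, the number $d^2/(4J)=1/(4Cs)$ exceeds the oscillation of both functions. Letting $d\to0$, we find
$$
v(z_0)\ge v(x_0,t_0-s),\qquad u(z_0)\le u(x_0,t_0-s)-\eta s .
$$
So $z_0$ is not a local maximum point of $u-v$, a contradiction.~~$\Box$

\section{Failure of uniqueness outside the quasi-analytic classes}\label{sec-nonu}

In this section $N=1$ and $T=1$, except in the proof of Theorem \ref{main} at the end.

\begin{Theorem}\label{nonu}
Assume that $\sum_kM_{k-1}/M_k<\infty$. There is $h\in C\{M\}$, with compact support in $\R\times(0,1)$, which has the following property. Let $\psi$ be nondecreasing and Lipschitz, with $\psi=0$ on $(-\infty,-1]$ and $\psi=1$ on $[1,\infty)$. Then, for every $\theta\in[1/4,3/4]$, problem (\ref{eik}) has a bounded uniformly continuous viscosity solution $u$ with
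$$
u(0,1)=\theta .
$$
Moreover, $u$ is a uniform limit of Lipschitz solutions with datum $\psi$ and coefficients converging to $h$ in $C^\infty$.
\end{Theorem}

Here is the idea. The coefficient $-x$ compresses an increasing profile into a jump at the origin. The coefficient $+x$ expands it again while keeping the value at the origin fixed. An arbitrarily small shift of the jump changes this value from its bottom to its top. We move the center of each compression slightly, so that only a steep layer forms. Between each compression and the following expansion we insert a miniature copy of the whole process. The heights of the layers then decrease geometrically with the scale, which gives continuity in the limit. On the other hand, the choice between bottom and top made at the smallest scale is transmitted, almost without loss, to the largest one.

Let $\mathcal K$ be the set of nondecreasing Lipschitz functions $\R\to[0,1]$ which are constant outside some interval $[-R,R]$, meaning constant on each remaining half-line. For a function $u(x,t)$ and $\xi>0$, put
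$$
A(\xi,t)=\sup_{x\le y}\Big\{u(y,t)-u(x,t)-\frac{y-x}{\xi}\Big\}\ \ge0 .
$$
This quantity is nondecreasing in $\xi$ and convex in $1/\xi$.

\medskip
{\it Proof of Theorem \ref{nonu}.} The proofs of the next two lemmas are postponed.

\begin{Lemma}\label{slope}
Let $H$ be continuous. Let $u$ be a Lipschitz solution of $u_t+H(x,t,u_x)=0$ in $\R\times[t_0,t_1]$, with all the $u(\cdot,t)$ constant outside a fixed interval.
\begin{itemize}
\item[(i)] If $H(x,t,0)=0$ and $u(\cdot,t_0)$ is nondecreasing, then so is every $u(\cdot,t)$.
\item[(ii)] If $H=(\sigma(t)x+\kappa(t))p^2$, and if $\xi(t)>0$ satisfies $\xi'=\sigma$, then $t\mapsto A(\xi(t),t)$ is nonincreasing.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{moves}
Let $w\in\mathcal K$ be $L_0$-Lipschitz and constant outside $[-R_0,R_0]$. Each equation below has a solution $u$ for $t\ge0$, with datum $w$. On bounded time intervals, $u$ is Lipschitz and equals $w$ for large $|x|$, and $u(\cdot,t)\in\mathcal K$.
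\begin{itemize}
\item[(i)] (Expansion.) For $u_t+xu_x^2=0$, the solution satisfies
\begin{equation}\label{HL}
u(y^2,S)=\min_{Y\ge0}\Big\{w(Y^2)+\frac{(y-Y)^2}{S}\Big\}\qquad(y\ge0,\ S>0).
\end{equation}
In particular $u(0,S)=w(0)$.
\item[(ii)] (Compression.) For $u_t-(x-g(t))u_x^2=0$, with center $g(t)=g_0+ct$, $|g_0|\le1$ and $c>0$, the derivative $u_x$ is bounded in terms of $c,L_0,R_0$ only. If $\eps\ge0$ and $g\le\eps$ on $[0,S]$, then
\begin{equation}\label{DP}
u(\eps+y^2,S)\ge w(Y^2)-\frac{(y-Y)^2}{S}\qquad(y,Y\ge0).
\end{equation}
\end{itemize}
Both (\ref{HL}) and (\ref{DP}) remain valid with $1-u(-x,t)$, $1-w(-x)$ and $-g$ in place of $u$, $w$ and $g$.
\end{Lemma}

{\it Step 1.} Construction of $h$.\\
Let $\mathcal E$ be the set of $\varphi\in C^\infty(\R)$ such that $\sup_k\|\varphi^{(k)}\|_\infty/(\eps^kM_k)<\infty$ for every $\eps>0$. Let $\|\varphi\|$ denote this supremum for $\eps=1$. Since $M_jM_k\le M_{j+k}$, the set $\mathcal E$ is an algebra. It is invariant under affine changes of variable, and it contains the primitives of its compactly supported elements.

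It also contains a nonzero nonnegative function with compact support. Indeed, by \cite[Theorem 1.3.5]{hor}, for any summable nonincreasing positive sequence $(\alpha_j)$ there is such a smooth function with $|\varphi^{(k)}|\le2^k/(\alpha_0\cdots\alpha_k)$. The sequence $M_{j-1}/M_j$ is nonincreasing and summable, so we can choose $(\alpha_j)$ with $\alpha_jM_j/M_{j-1}\to\infty$. We may therefore fix a nondecreasing $\chi\in\mathcal E$ with $\chi(0)=0$, $\chi(1)=1$ and $\chi'\in C_c^\infty((0,1))$.

Define numbers $\eta_n>0$ and integers $m_n\geq1$ recursively so that
\begin{equation}\label{eta}
\eta_1=\frac14,\qquad 9\cdot2^{-m_n}\le\frac{\eta_n}2,\qquad\eta_{n+1}=\frac{\eta_n}{2m_n}.
\end{equation}
The scales $1=s_1>s_2>\cdots$ will be chosen below.

The interval $[0,1]$ is the only {\it window} of level $1$. Each window of level $n$ is cut into $3m_n+1$ equal intervals. The first one carries an expansion of strength $s_n$. The others form $m_n$ consecutive {\it blocks} of three intervals. With $S=2^js_n$, the $j$-th block consists of
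\begin{center}
a compression of strength $S$, a window of level $n+1$,\\ and an expansion of strength $S$,
\end{center}
in this order. These expansions and compressions are the {\it moves} of level $n$. If a move occupies $I=[t_I,t_I+\ell]$, we put $\chi_I(t)=\chi((t-t_I)/\ell)$. Its coefficient is
$$
S\chi_I'(t)\,x\quad\mbox{(expansion)},\qquad -S\chi_I'(t)\big(x-s_{n+1}(\chi_I(t)-\vartheta)\big)\quad\mbox{(compression)},
$$
where $S$ is its strength and $\vartheta\in[0,1]$ is a parameter. Let $\sigma_n(t)x+\kappa_n^\vartheta(t)$ be the sum of the coefficients of all the moves of level $n$. The time intervals do not depend on the scales. Hence $\|\sigma_n\|+\|\kappa_n^\vartheta\|\le C_ns_n$, with $C_n$ independent of $\vartheta$ and of the scales.

Put $\Lambda_n=2^{m_n+3}s_n$. Fix $R>1$ with $(R-1)^2\ge8R\Lambda_1$, and set
$$
d_n=2\sqrt{(R+2)\Lambda_n},\qquad r_n=\sqrt{d_n+s_n}.
$$
We choose $s_2,s_3,\dots$ successively, so small that
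\begin{equation}\label{scales}
4\Lambda_{n+1}\le s_n,\qquad m_nr_{n+1}\le\sqrt{s_n},\qquad C_{n+1}s_{n+1}\le2^{-n}.
\end{equation}
Since $2^{m_n+2}s_n+m_n\Lambda_{n+1}\le\Lambda_n$, the total strength of all the moves contained in a window of level $n$ is at most $\Lambda_n$.

Take $\omega\in\mathcal E$ with $0\le\omega\le1$, $\omega=1$ on $[-R,R]$ and $\omega=0$ outside $[-R-1,R+1]$. Define
$$
h(x,t)=\omega(x)\sum_{n\ge1}\big(\sigma_n(t)x+\kappa_n^0(t)\big).
$$
By (\ref{scales}), $h\in C\{M\}$. Its support is compact in $\R\times(0,1)$, since the first and last intervals of $[0,1]$ are moves.

{\it Step 2.} Approximate solutions.\\
For an integer $P\ge1$ and $\vartheta\in[0,1]$, we discard all the moves of level greater than $P$ and use the parameter $\vartheta$ at level $P$ only. That is, we put
$$
\sigma=\sum_{n\le P}\sigma_n,\qquad\kappa=\sum_{n<P}\kappa_n^0+\kappa_P^\vartheta,\qquad h^{P,\vartheta}=\omega(x)(\sigma x+\kappa).
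$$
Then $h^{P,\vartheta}\to h$ in $C^\infty$ as $P\to\infty$, uniformly in $\vartheta$.

Let $\psi\in\mathcal K$ be constant outside $[-1,1]$. On each of the finitely many moves, take the solution given by Lemma \ref{moves} and replace its time variable by $S\chi_I(t)$. This change of time preserves viscosity solutions, as one sees by approximating $\chi$ by functions with positive derivative. On windows of level $P+1$, and for $t\notin[0,1]$, keep the solution constant in time. We obtain a Lipschitz solution $u=u^{P,\vartheta}$ of
$$
u_t+(\sigma x+\kappa)u_x^2=0,\qquad u(\cdot,0)=\psi,
$$
with $u(\cdot,t)\in\mathcal K$ having the same limits at $\pm\infty$ as $\psi$.

We have $|\sigma x+\kappa|\le(|x|+1)|\sigma|$. Apply Lemma \ref{barrier} to $u$ at $x_0=R$ and to $-u$ at $x_0=-R$, with $d=R-1$ and $J=2R\Lambda_1$. It shows that $u(\cdot,t)$ is constant outside $[-R,R]$. So $u$ also solves (\ref{eik}) with the coefficient $h^{P,\vartheta}$, and $|h^{P,\vartheta}|\le(R+2)|\sigma|$. Using Lemma \ref{barrier} again, we get for $t_0<t_1$
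\begin{equation}\label{shift}
u(x-d,t_0)\le u(x,t_1)\le u(x+d,t_0)\quad\mbox{if }\ d^2\ge4(R+2)\int_{t_0}^{t_1}|\sigma|,\ d>0.
\end{equation}
In particular, we may take $d=d_n$ when $[t_0,t_1]$ is a window of level $n$.

{\it Step 3.} Equicontinuity.\\
By Lemma \ref{slope}(ii), $A(\xi,\cdot)$ does not increase during an expansion, for any fixed $\xi$. Moreover, $A(S,\cdot)=0$ at the end of an expansion of strength $S$, because $A(\xi,\cdot)=0$ at its start for small $\xi$.

Put $s_0=4\Lambda_1$. We claim that, for every window $[t_0,t_1]$ of level $n\le P+1$,
\begin{equation}\label{decay}
A(s_{n-1},t_0)\le(4/5)^{n-1}\quad\mbox{and}\quad A(3\Lambda_n,t)\le(4/5)^{n-1}\ \mbox{ for }t\in[t_0,t_1].
\end{equation}
The first inequality implies the second by Lemma \ref{slope}(ii), since
$$
s_{n-1}+\int_{t_0}^t\sigma\ \ge\ s_{n-1}-\Lambda_n\ \ge\ 3\Lambda_n .
$$
The first inequality is obvious for $n=1$. Assume (\ref{decay}) at level $n\le P$, and let $t$ be the starting time of a compression of level $n$ and strength $S$. This compression immediately follows an expansion of strength $S/2$. So $A(S/2,t)=0$, while $A(3S,t)\le(4/5)^{n-1}$ because $S\le\Lambda_n$. Now
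$$
\frac{2}{3S}=\frac45\cdot\frac1{3S}+\frac15\cdot\frac2S ,
$$
and convexity gives $A(3S/2,t)\le(4/5)^n$. By Lemma \ref{slope}(ii), $A(S/2,\cdot)\le(4/5)^n$ at the end of the compression, which is the start of a window of level $n+1$. Since $S/2\ge s_n$, the claim follows.

Now fix $n$ and let $P\ge n$. Each compression of strength $S$ starts from a $(2/S)$-Lipschitz function which is constant outside $[-R,R]$. By Lemma \ref{moves}(ii), $u_x\le L_n$ during all the compressions of level at most $n$, where $L_n$ does not depend on $P$ or $\vartheta$. Choose $\xi_n>0$ smaller than $3\Lambda_{n+1}$, $1/L_n$ and $1/{\rm Lip}\,\psi$. Then $A(\xi_n,t)\le(4/5)^n$ at $t=0$, on these compressions, and on the windows of level $n+1$. The rest of $[0,1]$ consists of finitely many expansions, through which the bound persists. Therefore
\begin{equation}\label{equi}
|u(y,t)-u(x,t)|\le(4/5)^n+|y-x|/\xi_n\qquad\mbox{for all }x,y,t\mbox{ and }P\ge n .
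\end{equation}
The functions $\sigma$ are uniformly bounded, so (\ref{shift}) and (\ref{equi}) also control the oscillation in time. Hence every sequence $(u^{P,\vartheta_P})_{P\ge1}$ is uniformly equicontinuous.

{\it Step 4.} The choice made at level $P$ reaches level $1$.\\
Let $\vartheta=1$. We prove by downward induction on $n\le P$ that, for every window $[t_0,t_1]$ of level $n$,
\begin{equation}\label{select}
u(0,t_1)\ge u(s_n,t_0)-\eta_n .
\end{equation}
Consider one block of this window, with moves of strength $S$. Let $w_0$ be the profile of $u$ at the start of the block. Let $w_1,w_2,w_3$ be the profiles after the compression, the inner window and the expansion.

Put $\eps=s_{n+1}$ if $n<P$, and $\eps=0$ if $n=P$. In both cases the center of the compression stays at or below $\eps$, and
$$
w_2(0)\ge w_1(\eps)-\eta_{n+1}.
$$
This is the induction hypothesis if $n<P$, and it is obvious if $n=P$, since then $w_2=w_1$.

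Write $r=r_{n+1}$ and let $Y\ge0$. For $0\le y\le r$, monotonicity and (\ref{DP}) give
\begin{equation}\label{near}
w_2(y^2)\ge w_2(0)\ge w_0(Y^2)-\frac{Y^2}{S}-\eta_{n+1}.
\end{equation}
For $y\ge r$ we have $y^2-d_{n+1}\ge\eps+(y-r)^2$. So (\ref{shift}) and (\ref{DP}) give
$$
w_2(y^2)\ge w_1\big(\eps+(y-r)^2\big)\ge w_0(Y^2)-\frac{(Y+r-y)^2}{S}.
$$
Thus $w_2(y^2)+(Y+r-y)^2/S\ge w_0(Y^2)-\eta_{n+1}$ for all $y\ge0$. By (\ref{HL}) and (\ref{near}),
\begin{equation}\label{block}
w_3\big((Y+r)^2\big)\ge w_0(Y^2)-\eta_{n+1},\qquad w_3(0)\ge w_0(Y^2)-\frac{Y^2}S-\eta_{n+1}.
\end{equation}

After the initial expansion of the window, the value of $u$ at $(2\sqrt{s_n})^2$ is at least $u(s_n,t_0)$. This follows from (\ref{HL}): for $Y\ge\sqrt{s_n}$ we use monotonicity, and for $Y\le\sqrt{s_n}$ the quadratic term is at least $1$.

We apply the first inequality of (\ref{block}) to the first $m_n-1$ blocks. We then apply the second inequality to the last block, where $S=2^{m_n}s_n$ and $Y=2\sqrt{s_n}+(m_n-1)r\le3\sqrt{s_n}$ by (\ref{scales}). The result is
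$$
u(0,t_1)\ge u(s_n,t_0)-m_n\eta_{n+1}-9\cdot2^{-m_n}.
$$
By (\ref{eta}), this proves (\ref{select}).

For $\vartheta=0$, the same proof applies to $1-u(-x,t)$, since the reflected centers of level $P$ are nonpositive. Taking $n=1$ and $\psi$ as in the theorem, we obtain
$$
u^{P,1}(0,1)\ge\frac34,\qquad u^{P,0}(0,1)\le\frac14\qquad\mbox{for every }P .
$$

{\it Step 5.} Passage to the limit.\\
The classical comparison theorem applies to Lipschitz solutions, since the Hamiltonian may then be truncated in the gradient. It gives
$$
\|u^{P,\vartheta}-u^{P,\vartheta'}\|_\infty\le\|u_x^{P,\vartheta}\|_\infty^2\,\|h^{P,\vartheta}-h^{P,\vartheta'}\|_\infty .
$$
So $\vartheta\mapsto u^{P,\vartheta}(0,1)$ is continuous, and there is $\vartheta_P$ with $u^{P,\vartheta_P}(0,1)=\theta$. By Step 3, a subsequence of $u^{P,\vartheta_P}$ converges uniformly. By stability, its limit is the required solution.~~$\Box$

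\begin{Remark}\label{param}\rm
Steps 2 and 3 apply uniformly to the data $\lambda\psi$, $0\le\lambda\le1$. By comparison, the corresponding approximate solutions are $1$-Lipschitz in $\lambda$. So, for each $\theta$, we obtain solutions $u^\lambda$ with data $\lambda\psi$ which are uniformly continuous in $(\lambda,x,t)$ and satisfy $u^0=0$ and $u^1(0,1)=\theta$.
\end{Remark}

{\it Proof of Lemma \ref{slope}.} By the usual doubling of the time variable, $F(x,y,t)=u(y,t)-u(x,t)$ is a subsolution of
$$
F_t+H(y,t,F_y)-H(x,t,-F_x)=0 .
$$
In case (ii), $\phi=(y-x)/\xi(t)$ is a classical solution of this equation. For $\eta>0$, the function $F-\phi-\eta t$ attains its maximum over $\{x\le y\}\times[t_0,t_1]$, because $u$ is constant outside a fixed interval. It cannot do so at a point with $x<y$ and $t>t_0$. Since $F-\phi=0$ on the diagonal, letting $\eta\to0$ gives $A(\xi(t),t)\le A(\xi(t_0),t_0)$. The same holds on every subinterval. For (i), argue in the same way on $\{y\le x\}$ with $\phi=0$.~~$\Box$

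\medskip
{\it Proof of Lemma \ref{moves}.} (i) For $x\ge0$ put
$$
u(x,t)=\min_{0\le\lambda\le1}\Big\{w(\lambda^2x)+\frac{(1-\lambda)^2x}{t}\Big\}.
$$
For $x\le0$ use the same formula with a maximum. This function is nondecreasing in $x$, lies between $w(0)$ and $w(x)$, and equals $w(x)$ for $\sqrt{|x|}\ge\sqrt{R_0}+\sqrt t$. Comparing with $\lambda=1$, we see that only those $\lambda$ with $(1-\lambda)^2/t\le L_0(1-\lambda^2)$ matter. Hence $u$ is $L_0$-Lipschitz in $x$, and it takes the datum $w$.

Since $w$ is monotone, the formula is equivalent to (\ref{HL}) for $x=y^2$. This is the Hopf--Lax formula for $u_t+u_y^2/4=0$, which is our equation in the variable $y$. The case $x<0$ is symmetric. At $x=0$ the equation holds because the coefficient vanishes and $u(0,t)$ is constant. The Lipschitz bound in time follows from the equation.

(ii) In the moving frame, $v(x,t)=u(x+g(t),t)$ has to solve $v_t=cv_x+xv_x^2$. For $L\ge L_0>0$, we first consider
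$$
v_t=cv_x+x\,\Theta(v_x),\qquad\Theta(p)=|p|\min\{|p|,L\}.
$$
This Hamiltonian $H$ satisfies $|H_x|\le L|p|$ and $|H_p|\le c+2L|x|$. The classical theory \cite{bcd,ley} therefore provides comparison, finite speed of propagation, and a solution $v$ which is Lipschitz on bounded time intervals. By Lemma \ref{slope}(i), $v(\cdot,t)\in\mathcal K$. It remains to bound $v_x$ independently of $L$.

Put $E=cL_0+(R_0+1)L_0^2$. The functions $v(\cdot,0)+Et$ and $v(\cdot,0)-Et$ are a supersolution and a subsolution. As the equation is autonomous, $|v_t|\le E$. Consequently, for each $t>0$,
\begin{equation}\label{slice}
cp+x\,\Theta(p)\le E\qquad\mbox{for every $p$ in the subdifferential of $v(\cdot,t)$ at $x$.}
\end{equation}
Let $\rho_0=c^2/(16E)$, and choose $\rho\in(0,\rho_0)$ with $\frac c2\log\frac{\rho_0+\rho}{2\rho}>1$. Let $\varphi$ be a primitive of
$$
\varphi'(x)=\frac{c}{2(x^-+\rho)},\qquad x^-=\max\{-x,0\}.
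$$
For $x>-\rho_0$ we have $c\varphi'+x\Theta(\varphi')\ge c\varphi'/2\ge2E$. By (\ref{slice}), $v(\cdot,t)-\varphi$ has no local minimum in $(-\rho_0,\infty)$. Moreover $\varphi(-\rho)-\varphi(-\rho_0)>1$, so this function is smaller at every $x\ge-\rho$ than at $-\rho_0$. Its minimum over $[-\rho_0,x]$ is thus attained at $x$, for every $x\ge-\rho$. It is therefore nonincreasing on $[-\rho,\infty)$, and $v_x\le c/(2\rho)$ there.

For $x<-\rho$, the equation gives $\rho\,\Theta(v_x)\le E+cv_x$ almost everywhere. Put $L_1=\max\{1,(E+c)/\rho\}$ and take $L>L_1$. Then this inequality forces $v_x\le L_1$. Hence $0\le v_x\le L_1<L$ everywhere, and $v$ solves the untruncated equation.

Finally, suppose that $g\le\eps$ on $[0,S]$. For $y>0$, the function $\bar u(y,t)=u(\eps+y^2,t)$ satisfies almost everywhere
$$
\bar u_t\ge\frac{\bar u_y^2}4\ge-\beta\bar u_y-\beta^2\qquad\mbox{for every }\beta\in\R .
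$$
We integrate along the segment from $(Y,0)$ to $(y,S)$. This is legitimate for almost every parallel segment, and the result extends to all of them by continuity. Since $w(\eps+Y^2)\ge w(Y^2)$, we obtain (\ref{DP}). This argument does not use the direction in which the center moves, so it also applies after reflection.~~$\Box$

\medskip
{\it Proof of Theorem \ref{main}.} If (ii) fails, Theorem \ref{nonu}, applied in the variable $x_1$, shows that (i) fails.

If (ii) holds, we use the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{hor}: a function on an interval with $|\varphi^{(k)}|\le C^{k+1}M_k$ and a zero of infinite order vanishes identically. It applies to $h(x,\cdot)$. It applies to the components of $Dh(x,\cdot)$ as well, with the sequence $M_{k+1}/M_1$, whose series also diverges. So \textbf{(A2)} holds with $b=0$, and Theorem \ref{comp} gives (i).~~$\Box$

\section{Related equations}\label{sec-rel}

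\subsection{Indefinite matrices}

For definite $\Sigma$, comparison for (\ref{sigma}) is \cite[Theorem 4.1]{dl}. The next result shows that definiteness cannot be replaced by nondegeneracy, smoothness, closeness to a constant matrix, or independence of time.

\begin{Theorem}\label{matrix}
Let $\Sigma_0$ be a symmetric matrix which is neither positive definite nor negative definite.
\begin{itemize}
\item[(i)] There is a symmetric matrix $\Sigma_1(x,t)$, bounded with all its derivatives, with the following property. For every $\delta>0$, problem (\ref{sigma}) with $\Sigma=\Sigma_0+\delta\Sigma_1$ and $T=1$ has a continuum of bounded uniformly continuous solutions, for some smooth bounded datum.
\item[(ii)] If $\Sigma_0$ has at least two positive and two negative eigenvalues, then $\Sigma_1$ can be chosen independent of $t$. In this case $T=3$, the datum is smooth and Lipschitz, and the solutions are uniformly continuous.
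\end{itemize}
\end{Theorem}

{\it Proof.} Let $h,\psi,u$ be given by Theorem \ref{nonu}, with $M_k=(k!)^2$ and $\psi$ smooth.

(i) Take $e\ne0$ with $\langle\Sigma_0e,e\rangle=0$, normalized by $|e|=1$. Put $\Sigma_1=h(\langle e,x\rangle,t)\,e\otimes e$. Then $w=\delta^{-1}u(\langle e,x\rangle,t)$ is a solution for every $\theta$.

(ii) After a linear change of variables, $\langle\Sigma_0p,p\rangle=p_1p_3+p_2p_4+Q(p_5,\dots,p_N)$ for some quadratic form $Q$. Put $\langle\Sigma_1(x)p,p\rangle=h(x_1,x_2)p_1^2$. The function $w=x_4+\delta^{-1}v(x_1,x_2,t)$ solves (\ref{sigma}) as soon as
$$
v_t+v_{x_2}+h(x_1,x_2)v_{x_1}^2=0 .
$$
Take the family $u^\lambda$ of Remark \ref{param}, extended so as to be constant in time outside $[0,1]$. Let $\beta:\R\to[0,1]$ be smooth, with $\beta=1$ on $(-\infty,-1]$ and $\beta=0$ on $[0,\infty)$. Define
$$
v(x_1,x_2,t)=u^{\beta(x_2-t)}(x_1,x_2).
$$
On each plane $\{x_2-t={\rm const}\}$, the equation for $v$ is (\ref{eik}) with $x_2$ as time. Restricting test functions to these planes shows that $v$ is a viscosity solution. Its datum is $\beta(x_2)\psi(x_1)$ for every $\theta$, while $v(0,1,2)=\theta$.~~$\Box$

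\subsection{Time-independent coefficients}

We finally determine when (\ref{eik}) with $h=h(x)$ satisfies the comparison principle for semicontinuous functions, which is the one proved in \cite{dl}. Put $\Gamma=\{h=0\}$.

\begin{Theorem}\label{auto}
Let $h\in C(\R^N)$ be bounded and let $T>0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] If $U$ is a subsolution and $V$ a supersolution of (\ref{eik}), both of at most quadratic growth, and if $U(\cdot,0)\le\psi\le V(\cdot,0)$ with $\psi$ continuous, then $U\le V$ in $\R^N\times[0,T)$.
\item[(ii)] Every Lipschitz curve which meets $\Gamma$ and satisfies $|\dot\gamma|^2\le|h(\gamma)|$ almost everywhere is constant. Equivalently, the metric $|dx|^2/|h|$ is complete on $\R^N\setminus\Gamma$.
\end{itemize}
\end{Theorem}

For $N=1$, condition (ii) says that $\int|h|^{-1/2}dx$ diverges at every finite endpoint of every component of $\{h\ne0\}$. It fails at a simple zero.

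\medskip
{\it Proof. Part 1.} We assume (ii).\\
As in \cite{dl}, we first prove that $U\le\psi\le V$ on $\Gamma\times[0,T)$. Fix $x_0\in\Gamma$ and $r>0$. Let $d_\delta$ be the distance from $x_0$ in the metric $|dx|^2/(|h|+\delta)$. Its minimum over $\partial B(x_0,r)$ tends to infinity as $\delta\to0$. Otherwise, Ascoli's theorem applied to almost minimizing curves would produce a curve excluded by (ii).

Since $(|h|+\delta)|Dd_\delta|^2\le1$ almost everywhere, mollifying $d_\delta$ gives, for every $L>0$, a smooth function $\varphi\ge0$ on $\overline B(x_0,r)$ with
$$
|h||D\varphi|^2\le1,\qquad\varphi(x_0)\le1,\qquad\varphi\ge L\ \mbox{ on }\partial B(x_0,r).
$$
For a large $C$ independent of $L$, the function $\min_{\overline B(x_0,r)}\psi-C\varphi/L-C^2t/L^2$ is a smooth subsolution which lies below $V$ on the parabolic boundary of $B(x_0,r)\times(0,T)$. So it lies below $V$ inside. Letting $L\to\infty$ and $r\to0$ gives $V(x_0,t)\ge\psi(x_0)$. The bound for $U$ is symmetric.

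We now work in $\Omega=\{h>0\}$. There, convexity gives
$$
h|(1-\mu)p-q|^2-(1-\mu)h|p|^2\le h|q|^2/\mu\qquad(0<\mu<1).
$$
Using this in place of Lemma \ref{mult}, we repeat the proof of Theorem \ref{comp} with
$$
U_\mu=(1-\mu)U-\mu\hat Ce^{\rho t}\jx^2\le U,
$$
where $|U|\le\hat C\jx^2$. For suitable constants $\rho$ and $\nu$, the function $U_\mu-\Phi$ is a strict subsolution in $\Omega\times(t_1,t_2)$.

Suppose that the maximum of $U_\mu-\Phi-V$ over $\overline\Omega\times[t_1,t_2)$ is positive. Since $\partial\Omega\subset\Gamma$, the maximum points form a compact subset of $\Omega\times(t_1,t_2)$. Lemma \ref{gap}, applied to $(U_\mu-\Phi)/(1+\delta)$ with small $\delta$ on a compact neighborhood of this set, gives a contradiction. We conclude as before that $U\le V$ in $\Omega\times[0,T)$. The set $\{h<0\}$ is treated by changing signs.

{\it Part 2.} We assume that (ii) fails.\\
Then there is a curve $\gamma:[0,L]\to\R^N$ with $|\dot\gamma|^2\le|h(\gamma)|$, $x_0:=\gamma(L)\in\Gamma$, and $h(\gamma)\ne0$ on $[0,L)$. Changing signs if necessary, we assume that $h(\gamma)>0$ there. Let $y=\gamma(0)$, and let $\rho_\delta$ be the distance from $y$ in the metric $|dx|^2/(h^++\delta)$. Fix $m>L^2/T$. The function
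$$
V_\delta=\min\Big\{0,\ -m+\frac{\rho_\delta(x)^2}{4t}\Big\}
$$
is a supersolution of $w_t+(h^++\delta)|Dw|^2=0$ for $t>0$. As $\delta\downarrow0$, it increases to a lower semicontinuous supersolution $V$ for the coefficient $h^+$. On the open set $\{h<0\}$ we have $\rho_\delta\to\infty$, and so $V=0$. Hence $V$ is a supersolution of (\ref{eik}). Its lower semicontinuous extension to $t=0$ equals $-m$ at $y$ and $0$ elsewhere. Since $\rho_\delta(x_0)\le L$, we have $V(x_0,T/2)<0$.

Let $U=0$ on $\{x_0\}\times[0,T]$ and $U=-m$ elsewhere. This function is upper semicontinuous, and it is a subsolution because $h(x_0)=0$. Any continuous $\psi$ with $-m\le\psi\le0$, $\psi(y)=-m$ and $\psi(x_0)=0$ lies between $U(\cdot,0)$ and $V(\cdot,0)$. However $U(x_0,T/2)>V(x_0,T/2)$, so (i) fails.~~$\Box$

\end{document}
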